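\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, enumitem}
\usepackage[left=1.3in,right=1.3in,top=1.2in,bottom=1.2in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\model}{\mathbb X}
\newcommand{\hyp}{\mathcal H}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}

\begin{document}

\title{Stoker's conjecture fails in Lorentzian space forms}
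\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the analogue of Stoker's conjecture is false in three-dimensional Minkowski, de Sitter and anti-de Sitter space. In each of these spaces and for every $N\geq 5$, we construct a compact convex bipyramid over an $N$-gon, with spacelike faces, that can be deformed so that all of its dihedral angles stay constant while its face angles change. In anti-de Sitter space there are also examples in which all but two vertices are ideal. The deformations are written down in terms of Jacobi elliptic functions.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

In 1968, Stoker proposed the following counterpart of Cauchy's rigidity theorem.

\begin{conjecture}[{\cite{Stoker}}]\label{conj:stoker}
If two combinatorially equivalent convex polyhedra have equal dihedral angles along corresponding edges, then their corresponding face angles are equal.
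\end{conjecture}

The statement makes sense in every space of constant curvature. When the curvature is nonzero, one usually asks for the stronger conclusion that the two polyhedra are congruent.

In Riemannian signature the problem is by now well understood. Mazzeo and Montcouquiol proved the infinitesimal version in Euclidean and hyperbolic space \cite{MM}; see also Weiss \cite{Weiss}. Wang and Xie proved the Euclidean conjecture by Dirac operator methods \cite{WX}, and a polyhedral proof was found later \cite{ShortStoker}. A proof for compact hyperbolic polyhedra appeared very recently \cite{HypStoker}. In the sphere, Schlenker constructed non-congruent convex polyhedra with the same dihedral angles \cite{SchlenkerDihedral}.

In Lorentzian signature, one considers convex polyhedra whose faces are spacelike, so that each face is a Euclidean, spherical or hyperbolic polygon. Their induced metrics were studied by Schlenker \cite{SchlenkerLorentz}. Concerning dihedral angles, Danciger, Maloni and Schlenker proved that they determine an \emph{ideal} polyhedron in anti-de Sitter space \cite{DMS}, and Chen and Schlenker proved the same for \emph{hyperideal} polyhedra \cite{CS}. These theorems parallel those for ideal and hyperideal hyperbolic polyhedra. As far as we know, the case of compact polyhedra, which is the setting of Conjecture \ref{conj:stoker}, has not been decided in any of the three Lorentzian space forms.

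In this paper we show that the answer is negative in all three. In fact, the dihedral angles do not even determine the face angles locally.

\begin{theorem}\label{thm:main}
Let $\model$ be Minkowski, de Sitter or anti-de Sitter space of dimension three, and let $N\geq 5$. There is a real analytic family $P(t)$ of compact convex polyhedra in $\model$, parametrized by a circle, such that
\begin{enumerate}[label=$(\arabic*)$]
\item each $P(t)$ is combinatorially a bipyramid over an $N$-gon, and all of its faces are spacelike,
\item every dihedral angle of $P(t)$ is independent of $t$, and
\item some face angle of $P(t)$ is a non-constant function of $t$.
\end{enumerate}
Each member of the family is congruent or similar to only finitely many others. In anti-de Sitter space, there is also a family with these properties in which the two apexes are ordinary vertices and the other $N$ vertices are ideal.
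\end{theorem}

Our conventions on polyhedra and their angles are fixed in Section \ref{sec:setup}. The last assertion shows that the rigidity theorem of \cite{DMS} no longer holds if two finite vertices are allowed.

For $N=6$ the dihedral angles are elementary. For instance, in Minkowski space there is a flexible hexagonal bipyramid in which the hyperbolic cosine of the dihedral angle is $13$ along the twelve edges through the apexes and $55$ along the remaining six (Example \ref{ex:hexagon}). This example has a further consequence. The Euclidean theorem holds in a one-sided form: if each dihedral angle of one polyhedron is at most the corresponding angle of the other, then all of them are equal \cite{WX, ShortStoker}. In Minkowski space, even strict inequality can occur.

\begin{corollary}\label{cor:comparison}
There are two combinatorially equivalent compact convex polyhedra with spacelike faces in Minkowski space such that the signed dihedral angles along corresponding edges have the same sign, and each signed dihedral angle of the first is strictly less than the corresponding angle of the second.
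\end{corollary}

The construction places the apexes of the bipyramid at two timelike separated points $A$ and $B$, and the other vertices on a surface along which the sum of the distances to $A$ and $B$ is constant. This surface is the Lorentzian version of an ellipsoid of revolution with foci $A$ and $B$. The proof consists of three steps.

\textbf{(1).} We first reduce the theorem to a statement about Minkowski space. In the projective models, a horizontal dilation carries our Minkowski polyhedra to de Sitter and anti-de Sitter polyhedra, and all dihedral angles are expressed through the slopes of the faces (Proposition \ref{prop:transfer}).

\textbf{(2).} We then require the heights of consecutive vertices to satisfy a biquadratic relation. Elementary identities show that the dihedral angles depend only on the coefficients of this relation and on the chosen surface, and not on the heights themselves (Lemmas \ref{lemma:equator} and \ref{lemma:lateral}).

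\textbf{(3).} The biquadratic relation has a circle of $N$-periodic solutions, given by elliptic functions. We prove that the total angle through which the resulting polygon turns around the axis $AB$ is the same for all of them, and that it equals $2\pi$ for a suitable surface (Proposition \ref{prop:closing}).

The last step is a closing theorem of Poncelet type; for such theorems on quadrics in indefinite signature, see \cite{KT, DR}. Elliptic curves have also long been used for the classical flexibility problem, in which edge lengths rather than dihedral angles are fixed; see the work of Connelly on suspensions \cite{Connelly} and of Gaifullin on cross-polytopes \cite{Gaifullin}. We do not rely on these results. Beyond linear algebra, the proof uses only standard properties of the Jacobi elliptic functions. We do not treat higher dimensions, or the cases $N=3$ and $N=4$.

\section{Spacelike polyhedra and bipyramids}\label{sec:setup}

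In this section, we describe the three Lorentzian space forms in a common affine chart, and we compute the dihedral angles of a bipyramid in terms of the slopes of its faces.

\subsection{The projective models}
Points of $\R^3$ are written as $v=(X,z)$ with $X\in\R^2$. We denote the Euclidean product on $\R^2$ by a dot, and the counterclockwise rotation of $X$ through $\pi/2$ by $X^\perp$. The Minkowski form is $\langle v,v'\rangle=X\cdot X'-zz'$. For $\kappa\in\R$, set $Q(v)=1+\kappa\langle v,v\rangle$ and
\[
\model_\kappa=\{v\in\R^3: Q(v)>0\},\qquad
g_\kappa=\frac{\langle dv,dv\rangle}{Q(v)}-\frac{\kappa\langle v,dv\rangle^2}{Q(v)^2}.
\]
Thus $\model_0$ is Minkowski space. For $\kappa\neq0$, equip $\R^3\times\R$ with the quadratic form $\langle v,v\rangle+s^2/\kappa$. The map $v\mapsto (v,1)/\sqrt{Q(v)}$ is an isometry from $\model_\kappa$ onto an open subset of the quadric on which this form equals $1/\kappa$. The quadric is de Sitter space if $\kappa>0$ and anti-de Sitter space if $\kappa<0$, and its curvature is $\kappa$. Geodesics and totally geodesic planes of $\model_\kappa$ are pieces of affine lines and planes. Rescaling a metric does not affect angles, so it is enough to prove Theorem \ref{thm:main} for one value of $\kappa$ of each sign and for $\kappa=0$.

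For affine functions $\ell=p\cdot X+qz-e$ and $\ell'=p'\cdot X+q'z-e'$, define
\[
\langle \ell,\ell'\rangle_\kappa=p\cdot p'-qq'+\kappa ee'.
\]
The inverse of $g_\kappa$ at $v$ is
\begin{equation}\label{eq:inverse}
g_\kappa^{-1}=Q(v)\big(\operatorname{diag}(1,1,-1)+\kappa\, v\otimes v\big).
\end{equation}
Hence $g_\kappa^{-1}(d\ell,d\ell')=Q(v)\langle\ell,\ell'\rangle_\kappa$ at any $v\in\model_\kappa$ where both $\ell$ and $\ell'$ vanish. In particular, the plane $\{\ell=0\}$ is spacelike exactly when $\langle\ell,\ell\rangle_\kappa<0$.

\begin{definition}\label{def:polyhedron}
Let $P\subset\R^3$ be a bounded convex polyhedron with nonempty interior. For each face $F$, choose a nonzero affine function $\ell_F$ that vanishes on $F$ and is nonpositive on $P$. We call $P$ a \emph{compact spacelike polyhedron} in $\model_\kappa$ if $P\subset\model_\kappa$ and $\langle\ell_F,\ell_F\rangle_\kappa<0$ for all $F$. More generally, we allow some vertices of $P$, and no other points, to lie on $\{Q=0\}$. Such vertices are called \emph{ideal}.
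\end{definition}

If the faces $F$ and $F'$ share an edge, then by the reverse Cauchy--Schwarz inequality the number
\begin{equation}\label{eq:ratio}
\frac{\langle\ell_F,\ell_{F'}\rangle_\kappa}{\sqrt{\langle\ell_F,\ell_F\rangle_\kappa\langle\ell_{F'},\ell_{F'}\rangle_\kappa}}
\end{equation}
equals $\pm\cosh\theta$ for a unique $\theta>0$. This $\theta$ is the \emph{dihedral angle} along the edge. The number \eqref{eq:ratio} is negative when the outward normals of $F$ and $F'$ have the same time orientation, and in that case the \emph{signed dihedral angle} is $\theta$. Otherwise the signed dihedral angle is $-\theta$. This is the sign convention of \cite{DMS}. The face angles are measured in the Riemannian metrics induced on the faces.

\subsection{Bipyramids}
Let $A=(0,1)$ and $B=(0,-1)$. Suppose $v_j=(X_j,z_j)$, $j\in\Z/N$, are points satisfying the following condition.
\begin{itemize}
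\item[$(\ast)$] Each $X_j$ is nonzero, the counterclockwise angle $\varphi_j$ from $X_j$ to $X_{j+1}$ lies in $(0,\pi)$, and $\sum_j\varphi_j=2\pi$.
\end{itemize}
Define $p_j^\pm\in\R^2$ by
\begin{equation}\label{eq:slopes}
p_j^\pm\cdot X_j=1\mp z_j,\qquad p_j^\pm\cdot X_{j+1}=1\mp z_{j+1},
\end{equation}
and put $\ell_j^\pm=p_j^\pm\cdot X\pm z-1$. Then $\ell_j^+$ vanishes on the triangle $Av_jv_{j+1}$, and $\ell_j^-$ vanishes on the triangle $Bv_jv_{j+1}$.

\begin{lemma}\label{lemma:convex}
Assume $(\ast)$, and assume that
\begin{equation}\label{eq:convex}
(p_j^\pm-p_{j-1}^\pm)\cdot X_j^\perp>0
\end{equation}
for all $j$ and both signs. Then the convex hull $P$ of $A,B,v_1,\dots,v_N$ is a polyhedron whose faces are exactly the $2N$ triangles above, and $\ell_j^\pm\leq0$ on $P$.
\end{lemma}

\begin{proof}
By $(\ast)$, the sectors $\{\alpha X_j+\beta X_{j+1}:\alpha,\beta\geq0\}$ tile the plane. Let $f_\pm$ be the continuous function that equals $p_j^\pm\cdot X$ on the $j$-th sector. By \eqref{eq:convex}, its slope along any line that misses the origin jumps upward whenever the line passes from one sector to another. So $f_\pm$ is convex on such lines, and hence on $\R^2$ by continuity. Therefore
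\[
P'=\{(X,z): f_-(X)-1\leq z\leq 1-f_+(X)\}
\]
is convex. Over the $j$-th sector, $P'$ is given by $|z-\alpha z_j-\beta z_{j+1}|\leq1-\alpha-\beta$, which describes the tetrahedron $ABv_jv_{j+1}$. Thus $P'=P$, and $\partial P$ is the union of the $2N$ triangles. No two adjacent triangles are coplanar, because of \eqref{eq:convex} and because $\ell_j^+(B)=-2$. So each triangle is a face. Finally, $\ell_j^\pm(0)=-1$ fixes the sign of $\ell_j^\pm$ on $P$.
\end{proof}

We call $Av_j$ and $Bv_j$ the \emph{lateral edges} of $P$, and $v_jv_{j+1}$ the \emph{equatorial edges}. From now on the points $v_j$ will lie on the following piece of a hyperboloid, which depends on a parameter $\sigma>0$:
\begin{equation}\label{eq:hyperboloid}
\hyp_\sigma=\big\{(X,\sigma x): -1<x<1,\ |X|^2=(1+\sigma)(1+\sigma x^2)\big\}.
\end{equation}
For $v=(X,\sigma x)\in\hyp_\sigma$, expanding the squares gives
\begin{equation}\label{eq:focal}
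\langle v-A,v-A\rangle=\sigma(1+x)^2,\qquad \langle v-B,v-B\rangle=\sigma(1-x)^2.
\end{equation}
So the Minkowski distances from $v$ to $A$ and to $B$ add up to $2\sqrt\sigma$.

For $\kappa<1$, let $T_\kappa(X,z)=(X/\sqrt{1-\kappa},\,z)$.

\begin{proposition}\label{prop:transfer}
Let $P$ be as in Lemma \ref{lemma:convex}. Suppose that $v_j\in\hyp_\sigma$ and $|p_j^\pm|<1$ for all $j$, and set $w_j^\pm=(1-|p_j^\pm|^2)^{1/2}$. Let $-1/\sigma\leq\kappa<1$.
\begin{enumerate}[label=$(\arabic*)$]
\item $T_\kappa P$ is a spacelike polyhedron in $\model_\kappa$. It is compact if $\kappa>-1/\sigma$. If $\kappa=-1/\sigma$, its ideal vertices are exactly the points $T_\kappa v_j$.
\item Its signed dihedral angles are $\vartheta_j^\pm$ along the two lateral edges at $T_\kappa v_j$ and $-\Theta_j$ along the $j$-th equatorial edge, where $\vartheta_j^\pm,\Theta_j>0$ and
\[
\cosh\vartheta_j^\pm=\frac{1-p_{j-1}^\pm\cdot p_j^\pm}{w_{j-1}^\pm w_j^\pm},\qquad
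\cosh\Theta_j=\frac{1}{w_j^+w_j^-}\Big(p_j^+\cdot p_j^-+\frac{1+\kappa}{1-\kappa}\Big).
\]
\item Its face angles at $A$ do not depend on $\kappa$.
\end{enumerate}
\end{proposition}

\begin{proof}
The faces of $T_\kappa P$ are defined by $\tilde\ell_j^\pm=\sqrt{1-\kappa}\,p_j^\pm\cdot X\pm z-1$, and
\begin{equation}\label{eq:gram}
\begin{aligned}
\langle\tilde\ell_i^\pm,\tilde\ell_j^\pm\rangle_\kappa&=(1-\kappa)(p_i^\pm\cdot p_j^\pm-1),\\
\langle\tilde\ell_j^+,\tilde\ell_j^-\rangle_\kappa&=(1-\kappa)\,p_j^+\cdot p_j^-+1+\kappa.
\end{aligned}
\end{equation}
In particular $\langle\tilde\ell_j^\pm,\tilde\ell_j^\pm\rangle_\kappa<0$. For (1), it remains to determine the sign of $Q$ on $T_\kappa P$ when $\kappa\neq0$. Write $Q(v)=\widehat Q(v,1)$, where $\widehat Q(v,s)=s^2+\kappa\langle v,v\rangle$. A face plane $\{\ell=0\}$ spans a hyperplane $\Pi\subset\R^4$, whose defining linear form has dual norm $\langle\ell,\ell\rangle_\kappa/\kappa$ with respect to $\widehat Q$.

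If $\kappa>0$, then $\widehat Q$ has signature $(+,+,+,-)$ and this dual norm is negative. So $\widehat Q$ is positive definite on $\Pi$, and $Q>0$ on every face. Since $Q$ is concave along vertical lines, $Q>0$ on $T_\kappa P$.

If $\kappa<0$, then $\widehat Q$ has signature $(+,+,-,-)$ and the dual norm is positive. So $\widehat Q$ has signature $(+,-,-)$ on $\Pi$. We have $Q(A)=Q(B)=1-\kappa>0$. For $v=(X,\sigma x)\in\hyp_\sigma$, we compute
\[
Q(T_\kappa v)=\frac{(1+\kappa\sigma)(1+\kappa\sigma x^2)}{1-\kappa},
\]
which is positive if $\kappa>-1/\sigma$ and zero if $\kappa=-1/\sigma$. The $\widehat Q$-products of $(T_\kappa v,1)$ with $(A,1)$ and $(B,1)$ are $1\mp\kappa\sigma x>0$. Hence the three vertices of each face lift to the same nappe of the cone $\{\widehat Q\geq0\}\cap\Pi$. A sum of non-proportional vectors in one nappe lies in its interior, so $Q>0$ at all points of the face other than the vertices. Since $Q$ is concave on horizontal planes and every interior point of $T_\kappa P$ lies on a horizontal chord avoiding the vertices, $Q>0$ in the interior as well. This proves (1).

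The formulas in (2) follow from \eqref{eq:ratio} and \eqref{eq:gram}, once we know the sign of \eqref{eq:ratio}. It is clearly negative along lateral edges. Along an equatorial edge, \eqref{eq:ratio} is positive for $\kappa=0$, depends continuously on $\kappa$, and has absolute value greater than one. So it is positive throughout.

By \eqref{eq:inverse}, the metric at $A$ is $g_\kappa=(1-\kappa)^{-1}|dX|^2-(1-\kappa)^{-2}dz^2$. Hence $T_\kappa^*g_\kappa=(1-\kappa)^{-2}g_0$ at $A$, which gives (3).
\end{proof}

\section{Chains with constant dihedral angles}\label{sec:chains}

In this section, we single out a class of chords of $\hyp_\sigma$ for which the quantities in Proposition \ref{prop:transfer}(2) take fixed values. All arguments here are local and algebraic.

\subsection{Admissible chords}
Fix $\sigma>0$ and real numbers $c,d$ with $|c|<d<1$. Define positive constants
\begin{equation}\label{eq:constants}
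\begin{gathered}
\gamma=(1-c)(1+d),\quad \varepsilon=(1+c)(1-d),\quad \delta=2(d-c),\quad \nu=\frac{c+d}2,\\
\mu=\sqrt{\sigma\big(\gamma+(2-c^2-d^2)\sigma+\varepsilon\sigma^2\big)}.
\end{gathered}
\end{equation}
They satisfy $\delta=\gamma-\varepsilon<4$, $\gamma+\varepsilon=2-2cd$, and
\begin{equation}\label{eq:identities}
\nu^2=\Big(1+\frac\delta4\Big)^2-\gamma,\qquad
\frac{\mu^2}{\sigma}=(1+\sigma)^2\gamma-\sigma(1+\sigma)\delta-\frac{\sigma\delta^2}4.
\end{equation}

\begin{definition}\label{def:admissible}
Two numbers $x,x'\in(-1,1)$ are \emph{related} if
\begin{equation}\label{eq:biquadratic}
(x-x')^2+\delta\lambda=\gamma\lambda^2,\qquad\text{where }\lambda=1-xx'.
\end{equation}
An ordered pair of points $v=(X,\sigma x)$ and $v'=(X',\sigma x')$ of $\hyp_\sigma$ is an \emph{admissible chord} if $x$ and $x'$ are related and
\begin{equation}\label{eq:chord}
X\cdot X'=E\coloneqq(1+\sigma)(1+\sigma xx')-\frac{\sigma\delta\lambda}2,\qquad \det(X,X')=\mu\lambda.
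\end{equation}
\end{definition}

\begin{lemma}\label{lemma:chord}
If $x$ and $x'$ are related, then
\begin{equation}\label{eq:pythagoras}
E^2+\mu^2\lambda^2=(1+\sigma)^2(1+\sigma x^2)(1+\sigma x'^2).
\end{equation}
Consequently, for each $(X,\sigma x)\in\hyp_\sigma$ there is a unique $X'$ such that $(X,\sigma x)$ and $(X',\sigma x')$ form an admissible chord.
\end{lemma}

\begin{proof}
We have $(1+\sigma x^2)(1+\sigma x'^2)-(1+\sigma xx')^2=\sigma(x-x')^2$ and $1+\sigma xx'=1+\sigma-\sigma\lambda$. So the right side of \eqref{eq:pythagoras} minus $E^2$ equals
\[
\sigma(1+\sigma)^2\big((x-x')^2+\delta\lambda\big)-\sigma^2(1+\sigma)\delta\lambda^2-\frac{\sigma^2\delta^2\lambda^2}4.
\]
This is $\mu^2\lambda^2$ by \eqref{eq:biquadratic} and \eqref{eq:identities}. The equations \eqref{eq:chord} are equivalent to
\begin{equation}\label{eq:next}
|X|^2X'=EX+\mu\lambda X^\perp,
\end{equation}
and \eqref{eq:pythagoras} says that the point $(X',\sigma x')$ so defined lies on $\hyp_\sigma$.
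\end{proof}

\subsection{Equatorial edges}
To an admissible chord we attach the slopes $p^\pm$ as in \eqref{eq:slopes}, together with the numbers
\begin{equation}\label{eq:m}
m^\pm=\frac{(1\pm x)(1\pm x')}{\lambda}-\frac\delta4.
\end{equation}
The reflection $(X,z)\mapsto(X,-z)$ preserves admissibility, and it interchanges $A$ with $B$, $p^+$ with $p^-$, and $m^+$ with $m^-$. Statements involving a single sign therefore need to be proved only for the sign $+$.

\begin{lemma}\label{lemma:equator}
For every admissible chord,
\begin{equation}\label{eq:equator}
1-|p^\pm|^2=\frac{\sigma^2\delta}{\mu^2}\,m^\pm,\qquad m^+m^-=\nu^2,\qquad p^+\cdot p^-=\frac{\sigma(\gamma-\sigma^2\varepsilon)}{\mu^2}.
\end{equation}
\end{lemma}

\begin{proof}
Write $z=\sigma x$ and $z'=\sigma x'$. For any $p\in\R^2$,
\begin{equation}\label{eq:cramer}
(p\cdot X)X'-(p\cdot X')X=\det(X,X')\,p^\perp=\mu\lambda\,p^\perp.
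\end{equation}
Hence $\mu^2\lambda^2(1-|p^+|^2)=\det(X,X')^2-|(1-z)X'-(1-z')X|^2$. By the Cauchy--Binet formula, the right side is the Minkowski Gram determinant of $v-A$ and $v'-A$. From \eqref{eq:chord} we obtain
\begin{equation}\label{eq:apexproduct}
\langle v-A,v'-A\rangle=E-(1-z)(1-z')=\sigma\Big((1+x)(1+x')-\frac{\delta\lambda}2\Big).
\end{equation}
Together with \eqref{eq:focal}, this shows that the Gram determinant equals
\[
\sigma^2\Big((1+x)(1+x')\delta\lambda-\frac{\delta^2\lambda^2}4\Big)=\sigma^2\delta\lambda^2m^+.
\]
The first identity follows.

Next, $(1-x^2)(1-x'^2)=\lambda^2-(x-x')^2=(1-\gamma)\lambda^2+\delta\lambda$ by \eqref{eq:biquadratic}, while $(1+x)(1+x')+(1-x)(1-x')=4-2\lambda$. Therefore
\[
m^+m^-=1-\gamma+\frac\delta\lambda-\frac\delta4\cdot\frac{4-2\lambda}\lambda+\frac{\delta^2}{16}=\Big(1+\frac\delta4\Big)^2-\gamma=\nu^2.
\]

For the third identity, put $Y=zX'-z'X$. By \eqref{eq:cramer} we have $\mu\lambda(p^\pm)^\perp=X'-X\mp Y$, so $\mu^2\lambda^2\,p^+\cdot p^-=|X'-X|^2-|Y|^2$. By \eqref{eq:hyperboloid} and \eqref{eq:chord},
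\begin{align*}
|X'-X|^2&=\sigma(1+\sigma)(x-x')^2+\sigma\delta\lambda,\\
|Y|^2&=\sigma^2(1+\sigma)(x-x')^2+\sigma^3\delta\lambda(1-\lambda).
\end{align*}
The difference is $\sigma(1-\sigma^2)\big((x-x')^2+\delta\lambda\big)+\sigma^3\delta\lambda^2=\sigma\lambda^2(\gamma-\sigma^2\varepsilon)$.
\end{proof}

\subsection{Lateral edges}
We now consider two consecutive chords.

\begin{lemma}\label{lemma:lateral}
Let $(\bar v,v)$ and $(v,v')$ be admissible chords, where $\bar v=(\bar X,\sigma\bar x)$, $v=(X,\sigma x)$ and $v'=(X',\sigma x')$. Denote their slopes by $\bar p^\pm$ and $p^\pm$, respectively. If $\bar x\neq x'$, then
\begin{equation}\label{eq:jump}
(p^\pm-\bar p^\pm)\cdot X^\perp=\frac{\sigma\delta(1+\sigma x^2)}{\mu(1\mp x)}
\end{equation}
and
\begin{equation}\label{eq:lateral}
(1-\bar p^\pm\cdot p^\pm)^2=\Big(1+\frac{\mu^2}{\sigma(1+\sigma)^2\nu^2}\Big)(1-|\bar p^\pm|^2)(1-|p^\pm|^2).
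\end{equation}
\end{lemma}

\begin{proof}
We treat the sign $+$ and omit it from the notation. Quantities that belong to the chord $(\bar v,v)$ carry a bar. Set
\[
y=\frac{x-x'}{1-xx'},\qquad \bar y=\frac{x-\bar x}{1-x\bar x}.
\]
Then $1-xy=(1-x^2)/\lambda$. Dividing \eqref{eq:biquadratic} by $\lambda^2$, we see that $y$ is a root of the monic quadratic polynomial
\[
G(u)=u^2-\gamma+\frac{\delta(1-xu)}{1-x^2}.
\]
The same holds for $\bar y$, and $\bar y\neq y$ because $\bar x\neq x'$. Thus
\begin{equation}\label{eq:vieta}
G(u)=(u-y)(u-\bar y),\qquad y+\bar y=\frac{\delta x}{1-x^2}.
\end{equation}

Taking the product of \eqref{eq:next} with $p$ gives $\mu\lambda\,p\cdot X^\perp=(1-\sigma x')|X|^2-(1-\sigma x)E$. Since
\[
(1-\sigma x')(1+\sigma x^2)-(1-\sigma x)(1+\sigma xx')=\sigma(1+x)(x-x'),
\]
it follows that
\[
p\cdot X^\perp=\frac\sigma\mu\Big((1+\sigma)(1+x)y+\frac\delta2(1-\sigma x)\Big).
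\]
For the other chord we have $|X|^2\bar X=\bar EX-\mu\bar\lambda X^\perp$. So $-\bar p\cdot X^\perp$ is given by the same expression with $\bar y$ in place of $y$. Adding the two and using \eqref{eq:vieta}, we obtain
\[
J\coloneqq(p-\bar p)\cdot X^\perp=\frac{\sigma\delta}\mu\Big(\frac{(1+\sigma)x}{1-x}+1-\sigma x\Big)=\frac{\sigma\delta(1+\sigma x^2)}{\mu(1-x)}.
\]
This is \eqref{eq:jump}.

Let $R=(1+x)/(1-x)$. Since $p\cdot X=\bar p\cdot X=1-\sigma x$, we have $|p-\bar p|^2=J^2/|X|^2$ and $\det(\bar p,p)=(1-\sigma x)J/|X|^2$. Using \eqref{eq:focal}, we find
\begin{equation}\label{eq:numerator}
\begin{split}
(1-\bar p\cdot p)^2-(1-|\bar p|^2)(1-|p|^2)&=|p-\bar p|^2-\det(\bar p,p)^2\\
&=\frac{J^2}{|X|^4}\,\sigma(1+x)^2=\frac{\sigma^3\delta^2R^2}{\mu^2(1+\sigma)^2}.
\end{split}
\end{equation}
On the other hand, $1-y=(1-x)(1+x')/\lambda$. With $b=\delta/4$, this gives $m=R(1-y)-b$, and likewise $\bar m=R(1-\bar y)-b$. By \eqref{eq:vieta},
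\begin{align*}
\frac{m\bar m}{R^2}=G\Big(1-\frac bR\Big)
&=1-\gamma+b\Big(\frac4{1+x}-\frac2R\Big)+b^2\Big(\frac1{R^2}+\frac{4x}{(1+x)^2}\Big)\\
&=1-\gamma+2b+b^2=\nu^2.
\end{align*}
Lemma \ref{lemma:equator} now yields $(1-|\bar p|^2)(1-|p|^2)=\sigma^4\delta^2\nu^2R^2/\mu^4$. Comparing this with \eqref{eq:numerator} proves \eqref{eq:lateral}.
\end{proof}

\section{A closing theorem}\label{sec:closing}

In this section, we construct a circle of closed polygons whose sides are admissible chords and which wind once around the axis $AB$.

Fix $N\geq5$ and a modulus $k\in(0,1)$. Let $\sn,\cn,\dn$ be the Jacobi elliptic functions and $K$ the real quarter period. We use the following facts \cite[Chapter XXII]{WW}. On the real line, $\sn$ is analytic, odd and $4K$-periodic. It satisfies $\sn(2K-u)=\sn u$ and is positive on $(0,2K)$. Moreover $\cn^2=1-\sn^2$, $\dn=(1-k^2\sn^2)^{1/2}$, $\sn'=\cn\dn$, and
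\begin{equation}\label{eq:addition}
\sn(u+h)=\frac{\sn u\,\cn h\,\dn h+\sn h\,\sn'u}{1-k^2\sn^2h\,\sn^2u}.
\end{equation}
Set
\[
h=\frac{8K}N,\qquad S=\sn h,\qquad c=\cn h,\qquad d=\dn h.
\]
Since $N\geq5$, we have $0<h<2K$, and so $S>0$. Hence $d<1$ and $d^2-c^2=(1-k^2)S^2>0$. Thus $|c|<d<1$, and the constants \eqref{eq:constants} are defined for each $\sigma>0$. Note that $\gamma\varepsilon=k^2S^4$ and $\varepsilon/S^2=(1-d)/(1-c)<1$. For $t\in\R$ and $j\in\Z/N$, define
\begin{equation}\label{eq:heights}
x_j(t)=\frac{\sqrt\varepsilon}S\,\sn(t+jh)\in(-1,1),\qquad \lambda_j(t)=1-x_j(t)x_{j+1}(t).
\end{equation}

\begin{lemma}\label{lemma:elliptic}
For all $t$ and $j$, the numbers $x_j$ and $x_{j+1}$ are related, and
\begin{equation}\label{eq:lambdadot}
S\,\frac{d\lambda_j}{dt}=x_j^2-x_{j+1}^2.
\end{equation}
Moreover, $x_{j-1}(t)\neq x_{j+1}(t)$ for all $t$ outside a discrete set.
\end{lemma}

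\begin{proof}
Let $\xi=\sn u$ and $\eta=\sn(u+h)$. Applying \eqref{eq:addition} to the pairs $(u,h)$ and $(u+h,-h)$ gives
\begin{equation}\label{eq:derivatives}
S\xi'=\eta(1-k^2S^2\xi^2)-cd\,\xi,\qquad -S\eta'=\xi(1-k^2S^2\eta^2)-cd\,\eta.
\end{equation}
Hence $S(\xi\eta)'=\eta^2-\xi^2$, which is \eqref{eq:lambdadot}. Next, we have the identity
\[
S^2\xi'^2-c^2d^2\xi^2=S^2(1-\xi^2)(1-k^2\xi^2)-c^2d^2\xi^2=(S^2-\xi^2)(1-k^2S^2\xi^2).
\]
Squaring the first equation in \eqref{eq:derivatives} and dividing by $1-k^2S^2\xi^2$, we therefore obtain Euler's relation
\[
\xi^2+\eta^2-2cd\,\xi\eta=S^2(1+k^2\xi^2\eta^2).
\]
For $x=x_j$ and $x'=x_{j+1}$, it reads $x^2+x'^2-2cd\,xx'=\varepsilon+\gamma x^2x'^2$. As $2-2cd=\gamma+\varepsilon$, this is equivalent to
\[
(x-x')^2=(1-xx')(\varepsilon-\gamma xx')=\lambda(\gamma\lambda-\delta),
\]
which is \eqref{eq:biquadratic}. Finally, \eqref{eq:addition} shows that $\sn(u+h)=\sn(u-h)$ only if $\sn'u=0$.
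\end{proof}

Let $E_j$ be the quantity $E$ in \eqref{eq:chord} for the pair $x_j,x_{j+1}$, and put
\[
\varphi_j(t,\sigma)=\arg\big(E_j+\sqrt{-1}\,\mu\lambda_j\big)\in(0,\pi).
\]
This is the angle through which the corresponding admissible chord turns around the axis.

\begin{proposition}\label{prop:closing}
The sum $\Phi=\sum_{j\in\Z/N}\varphi_j(t,\sigma)$ does not depend on $t$. There exists $\sigma>0$ for which $\Phi=2\pi$.
\end{proposition}

\begin{proof}
We can write $E_j=(1+\sigma)^2-\sigma(1+\sigma+\delta/2)\lambda_j$. Denoting $t$-derivatives by a dot, we get $E_j\dot\lambda_j-\lambda_j\dot E_j=(1+\sigma)^2\dot\lambda_j$. By \eqref{eq:pythagoras} and \eqref{eq:lambdadot},
\[
\dot\varphi_j=\frac{\mu\dot\lambda_j}{(1+\sigma x_j^2)(1+\sigma x_{j+1}^2)}
=\frac\mu S\Big(\frac{x_j^2}{1+\sigma x_j^2}-\frac{x_{j+1}^2}{1+\sigma x_{j+1}^2}\Big).
\]
The sum over $j\in\Z/N$ telescopes to zero. So $\Phi$ is a function of $\sigma$ alone, and it is clearly continuous.

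As $\sigma\to0$, we have $E_j\to1$ and $\mu\to0$, so that $\Phi\to0$. To find the limit as $\sigma\to\infty$, choose $t$ such that no $x_j(t)$ vanishes. Then $E_j/\sigma^2\to x_jx_{j+1}$ and $\mu/\sigma^2\to0$. So $\varphi_j$ tends to $\pi$ if $x_j$ and $x_{j+1}$ have opposite signs, and to $0$ otherwise. The function $\sn$ changes sign exactly four times on $[t,t+8K]$, and at most once on each of the $N$ subintervals of length $h<2K$. Therefore $\Phi\to4\pi$. The intermediate value theorem provides the required $\sigma$.
\end{proof}

\section{Flexible bipyramids}\label{sec:flexible}

In this section, we combine the preceding results to prove Theorem \ref{thm:main}. We then work out the hexagonal case and deduce Corollary \ref{cor:comparison}.

\subsection{Proof of the main theorem}
Keep the notation of Section \ref{sec:closing}, and fix any $\sigma$ with $\Phi=2\pi$. Let $v_0(t)$ be the point of $\hyp_\sigma$ at height $\sigma x_0(t)$ that lies over the positive first coordinate axis. By Lemmas \ref{lemma:chord} and \ref{lemma:elliptic}, there are unique points $v_j(t)=(X_j(t),\sigma x_j(t))$, $j=1,\dots,N$, such that each pair $(v_{j-1},v_j)$ is an admissible chord. Since $x_N=x_0$ and $\Phi=2\pi$, we have $v_N=v_0$, and condition $(\ast)$ holds. The points $v_j(t)$ are real analytic in $t\in\R/4K\Z$. Let $P_0(t)$ be the convex hull of $A$, $B$ and the $v_j(t)$, and set $P_\kappa(t)=T_\kappa P_0(t)$.

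Theorem \ref{thm:main} is contained in the following more precise statement.

\begin{theorem}\label{thm:precise}
Let $-1/\sigma\leq\kappa<1$.
\begin{enumerate}[label=$(\arabic*)$]
\item For every $t$, $P_\kappa(t)$ is a spacelike polyhedron in $\model_\kappa$ with the combinatorial type of the bipyramid over an $N$-gon. It is compact if $\kappa>-1/\sigma$. If $\kappa=-1/\sigma$, all vertices other than $A$ and $B$ are ideal.
\item All lateral edges have signed dihedral angle $\vartheta>0$ and all equatorial edges have signed dihedral angle $-\Theta<0$, where
\begin{equation}\label{eq:angles}
\sinh\vartheta=\frac{\mu}{\sqrt\sigma\,(1+\sigma)\nu},\qquad
\cosh\Theta=\frac{1}{\sigma^2\delta\nu}\Big(\sigma(\gamma-\sigma^2\varepsilon)+\frac{1+\kappa}{1-\kappa}\,\mu^2\Big).
\end{equation}
In particular, these angles are independent of $t$.
\item The angle $\alpha(t)$ at $A$ of the face through $T_\kappa v_0$ and $T_\kappa v_1$ is not constant. For each $t_0$, only finitely many $t\in\R/4K\Z$ give a polyhedron congruent or similar to $P_\kappa(t_0)$.
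\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:elliptic}, the hypothesis of Lemma \ref{lemma:lateral} is satisfied at every vertex $v_j(t)$ for a dense set of $t$. By continuity, \eqref{eq:jump} and \eqref{eq:lateral} hold for all $t$. The right side of \eqref{eq:jump} is positive, so Lemma \ref{lemma:convex} applies and $P_0(t)$ is a bipyramid.

Let $m_j^\pm(t)$ be the numbers \eqref{eq:m} for the chord $(v_j,v_{j+1})$. Their product is $\nu^2>0$ by Lemma \ref{lemma:equator}. So they have a common sign, which does not depend on $t$. At $t=-jh$ we have $x_j=0$, and hence $m_j^++m_j^-=2-\delta/2>0$. Thus $m_j^\pm>0$ for all $t$, and \eqref{eq:equator} gives
\[
|p_j^\pm|<1,\qquad w_j^+w_j^-=\frac{\sigma^2\delta\nu}{\mu^2}.
\]
We may therefore apply Proposition \ref{prop:transfer}. Its first part gives (1). Its second part, together with \eqref{eq:equator} and \eqref{eq:lateral}, gives (2).

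By Proposition \ref{prop:transfer}(3), we may compute $\alpha(t)$ in Minkowski space. From \eqref{eq:focal} and \eqref{eq:apexproduct},
\[
\cos\alpha(t)=1-\frac\delta2\cdot\frac{1-x_0x_1}{(1+x_0)(1+x_1)}.
\]
At $t=-h/2$ we have $x_1=-x_0>0$, and the last fraction equals $(1+x_1^2)/(1-x_1^2)>1$. At $t=K-h/2$ we have $x_0=x_1>0$, and it equals $(1-x_1)/(1+x_1)<1$. So $\cos\alpha$ is a non-constant real analytic function on a circle, and takes each value only finitely often. If $P_\kappa(t)$ is congruent or similar to $P_\kappa(t_0)$, under any correspondence of faces, then $\alpha(t)$ is one of the finitely many face angles of $P_\kappa(t_0)$. This proves (3).
\end{proof}

\begin{remark}
At any $t$ with $\alpha'(t)\neq0$, the derivative of the family is a first order deformation that fixes all dihedral angles and changes a face angle. So the infinitesimal Stoker theorem of \cite{MM} also fails in all three Lorentzian space forms.
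\end{remark}

\subsection{The hexagonal bipyramid}

\begin{example}\label{ex:hexagon}
Let $N=6$, so that $h=4K/3$ and $x_{j+3}=x_j$. At $t=0$ we have $(x_0,x_1,x_2)=(0,\sqrt\varepsilon,-\sqrt\varepsilon)$. For the pair $x_1,x_2$, the relation \eqref{eq:biquadratic} reads $4\varepsilon=\varepsilon(1+\varepsilon)(1+\gamma)$, that is,
\[
\gamma=\frac{3-\varepsilon}{1+\varepsilon}.
\]
We claim that $\Phi=2\pi$ for $\sigma=(1+\varepsilon)/2$. With this choice and with $q=\sqrt{1-\sigma+\sigma^2}$, the identities \eqref{eq:identities} give
\[
\gamma=\frac{2-\sigma}\sigma,\qquad \delta=\frac{2(1-\sigma^2)}\sigma,\qquad \nu=\frac{(1-\sigma)^2}{2\sigma},\qquad \mu=(1+\sigma)q.
\]
Also $E_j=(1+\sigma)(\sigma+x_jx_{j+1})$. At $t=0$ we therefore have
\[
\varphi_0=\varphi_2=\arg(\sigma+\sqrt{-1}\,q),\qquad \varphi_1=\arg(1-\sigma+2\sqrt{-1}\,\sigma q).
\]
Since $(\sigma+\sqrt{-1}\,q)^2=\sigma-1+2\sqrt{-1}\,\sigma q$, it follows that $\varphi_0+\varphi_1+\varphi_2=\pi$. This proves the claim.

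As $k\to0$ we have $d\to1$, and hence $\varepsilon\to0$. As $k\to1$ we have $d=\dn(2K/3)\to0$ and $|c|<d$, and hence $\varepsilon\to1$. So every $\sigma\in(1/2,1)$ occurs. In Minkowski space, the formulas \eqref{eq:angles} simplify to
\[
\cosh\vartheta=\frac{1+\sigma^2}{(1-\sigma)^2},\qquad \cosh\Theta=1+\frac2{(1-\sigma)^3}.
\]
For $\sigma=2/3$, we obtain $\cosh\vartheta=13$ and $\cosh\Theta=55$.
\end{example}

\begin{proof}[Proof of Corollary \ref{cor:comparison}]
Let $P$ be any member of the Minkowski family in Example \ref{ex:hexagon} with $\sigma=2/3$. Let $P'$ be the convex hull of $A$, $B$ and a regular hexagon in the plane $z=0$, centered at the origin, with inradius $\sqrt{27/26}$. Its slopes satisfy $p_j^+=p_j^-$ and $|p_j^\pm|^2=26/27$, and consecutive slopes make the angle $\pi/3$. So its faces are spacelike. By \eqref{eq:ratio}, its signed dihedral angles are $\vartheta'>0$ along the lateral edges and $-\Theta'<0$ along the equatorial edges, where
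\[
\cosh\vartheta'=27\Big(1-\frac{13}{27}\Big)=14,\qquad \cosh\Theta'=27\Big(1+\frac{26}{27}\Big)=53.
\]
Since $13<14$ and $55>53$, we have $\vartheta<\vartheta'$ and $-\Theta<-\Theta'$.
\end{proof}

\end{document}
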